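\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}{Remark}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Wr}{\mathcal{W}}
\newcommand{\Oh}{\mathcal{O}}

\title{Exponentially small error bounds for turning point expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Explicit error bounds, valid for every order of truncation, are obtained for the slowly varying coefficient functions in Airy function expansions at a simple turning point. The bounds contain none of the expansion coefficients. At optimal truncation they are of order $|u|^{-1}e^{-2d|u|}$, where $u$ is the large parameter and $d$ is a distance to the boundary of a domain of analyticity. Both the exponent and the power of $u$ are proved to be best possible. For Bessel functions whose argument is at least the order, each error is shown to have the sign of the first neglected term and to be smaller than it.
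\end{abstract}

\noindent\textbf{Key words.} Turning point theory, Airy functions, error bounds, optimal truncation, Bessel functions

\noindent\textbf{AMS subject classifications.} 34E20, 34E05, 34M60, 33C10

\section{Introduction}\label{sec1}

This paper concerns the truncation errors in Airy function expansions of solutions of
\begin{equation}\label{ode}
d^2w/dz^2=\{u^2f(z)+g(z)\}w,
\end{equation}
where $u$ is large and possibly complex, and $f$ and $g$ are analytic near a simple zero $z_0$ of $f$. Dunster, Gil and Segura \cite[Thms.~2.1 and 3.2]{DGS} bounded the errors in the two coefficient functions of these expansions by some computed terms plus a remainder of order $u^{-2m-2r-2}$, for given integers $m$ and $r$. That remainder is built from integrals and suprema of all the Liouville--Green (LG) coefficients up to this order, and its growth with $m+r$ is not estimated.

We replace it by a closed expression that holds for all orders at once and requires only integrals of one function. The exact coefficient functions no longer depend on the truncation, and no connection coefficients enter. Letting the number of terms grow with $u$ then determines the error to within $\Oh(|u|^{-1}e^{-2d|u|})$, with explicit $d$ and an explicit constant. We prove that this order cannot be improved.

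The classical bounds are those of Olver \cite[Chap.~11]{Olver}. Bounds for the coefficient functions were given by Boyd \cite{Boyd87} and in \cite{DGSsimp}. Factorial growth and summability of turning point expansions were studied in \cite{AKT,Dunster01,KK}, so exponential accuracy at some rate is to be expected. What appears to be new here is an explicit bound of the optimal order that holds through the turning point. In the absence of turning points, Nemes \cite[Thm.~1.2]{Nemes21} obtained bounds proportional to $N!/(2r|u|)^N$ after $N$ terms, for any $r$ less than the distance to the boundary; see also \cite{AKKM}. We obtain remainders from exponentially small jumps by the well-known Cauchy--Heine method \cite{Balser}, which Boyd \cite{Boyd90} used for error bounds in the form of Stieltjes transforms. Our jumps are controlled by an exact variational formula, Lemma~\ref{lem:move}.

With
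\[
\xi=\tfrac23\zeta^{3/2}=\pm\int_{z_0}^zf^{1/2}(t)\,dt,\qquad W=(f/\zeta)^{1/4}w,
\]
equation \eqref{ode} takes the standard form \cite[Chap.~11]{Olver}
\begin{equation}\label{odeW}
\frac{d^2W}{d\zeta^2}=\{u^2\zeta+\psi(\zeta)\}W,\qquad
\psi=\frac5{16\zeta^2}+\zeta\left\{\frac{4ff''-5f'^2}{16f^3}+\frac gf\right\},
\end{equation}
where $\psi$ is analytic at $\zeta=0$. Put $x=u^{2/3}\zeta$, $\omega=e^{2\pi i/3}$ and $y_j(x)=\omega^{-j}\Ai(\omega^{-j}x)$, with $j$ taken modulo $3$. Wronskians $\Wr$ are always taken with respect to $x$, so that \cite[\S9.2]{DLMF}
\[
y_0+y_1+y_{-1}=0,\qquad \Wr(y_j,y_{j+1})=1/(2\pi i).
\]
We consider solutions
\begin{equation}\label{Wj}
W_j=y_j(x)A(u,\zeta)+y_j'(x)B(u,\zeta)\qquad(j=0,\pm1),
\end{equation}
and for $n\ge1$ define the error terms by
\begin{equation}\label{exp}
A=\sum_{s=0}^{n-1}\frac{A_s(\zeta)}{u^{2s}}+\tilde\varepsilon_n(u,\zeta),\qquad
B=\frac1{u^{4/3}}\sum_{s=0}^{n-1}\frac{B_s(\zeta)}{u^{2s}}+\varepsilon_n(u,\zeta).
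\end{equation}
Here $A_s$ and $B_s$ are Olver's coefficients. They are analytic at $0$ and satisfy
\begin{equation}\label{rec}
A_0=1,\qquad 2\zeta B_s'+B_s=\psi A_s-A_s'',\qquad 2A_{s+1}'=\psi B_s-B_s''.
\end{equation}
They are made unique by requiring that the formal series $a=\sum A_su^{-2s}$ and $b=\sum B_su^{-2s}$ satisfy
\begin{equation}\label{norm}
a^2+u^{-2}(ab'-a'b-\zeta b^2)=1.
\end{equation}
They can be computed without repeated integration by re-expanding the exponential-type series of \cite{DGS17,DGS}, with the free constants $\alpha_{2s}$ of \cite{DGS} set to zero.

For real $\phi$ let $T(\phi)$ be the closed sector $|\arg(\zeta e^{-2i\phi/3})|\le\frac13\pi$, and let
\[
h_\phi(\zeta)=\tfrac23\operatorname{Re}\{(\zeta e^{-2i\phi/3})^{3/2}\}\quad(\zeta\in T(\phi)),\qquad h_\phi(\zeta)=0\quad(\zeta\notin T(\phi)).
\]
The variable $\xi$ maps $T(\phi)$ onto a half-plane. A \emph{segment} is a path in some $T(\phi)$ whose image is a line segment. A set $D$ is \emph{convex} if the image of $D\cap T(\phi)$ is convex for every $\phi$.

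With $\theta=\arg u$ we write $T_j=T(j\pi-\theta)$ and $H_j=h_{j\pi-\theta}$. Thus $y_j$ is recessive in $T_j$. A piecewise smooth path in $T_j$ is \emph{progressive} if $H_j$ is nondecreasing along it. For any path $L$ put
\[
\V(L)=\int_L|\psi(t)t^{-1/2}\,dt|.
\]

\begin{hypothesis}\label{hyp}
The function $\psi$ is analytic on a compact convex set $D$, which has $0$ in its interior and is bounded by a piecewise smooth Jordan curve $C$. For $j=0,\pm1$, $P_j$ is a progressive path in $T_j$ that starts on $C$, along which $\psi$ can be continued analytically, and $\V(P_j)<\infty$.
\end{hypothesis}

The paths $P_j$ only select the solutions, and may be single points. To obtain the recessive solutions of \cite{DGS} one lets $P_j$ run to the point at infinity that corresponds to the singularity $z^{(j)}$ of that paper.

We also need a variant of Olver's auxiliary functions. Let $E(x)=\exp|\frac23\operatorname{Re}x^{3/2}|$, and for $x\in T(j\pi)$, that is for $\zeta\in T_j$, let
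\[
m(x)=\max\left\{E|y_j|,\frac{|y_{j\pm1}|}{2E}\right\},\qquad
\tilde m(x)=\max\left\{E|y_j'|,\frac{|y_{j\pm1}'|}{2E}\right\}.
\]
The following inequalities are proved in Appendix~\ref{secA}.

\begin{lemma}\label{lem:airy}
The functions $m$ and $\tilde m$ are well defined for all complex $x$, and
\begin{equation}\label{mm}
4\pi m^2\le\kappa(x):=\min\{\tfrac53,|x|^{-1/2}\},\qquad 4\pi m\tilde m\le2/\sqrt3.
\end{equation}
Moreover, for $r>0$,
\begin{equation}\label{aineg}
\Ai^2(-r)\le\min\{0.505,\ \pi^{-1}r^{-1/2}\},\qquad \Ai'^2(-r)\le0.268+\pi^{-1}r^{1/2}.
\end{equation}
\end{lemma}

Section~\ref{sec2} constructs $A$ and $B$ from three end points, and finds how they change when one end point moves. The general error bound is proved in Section~\ref{sec3}. In Section~\ref{sec4} we specialize it to a disk about the turning point and prove its sharpness. Section~\ref{sec5} treats Bessel functions, for which the jumps are known exactly.

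\section{The coefficient functions}\label{sec2}

In this section primes denote $x$-derivatives, so that \eqref{odeW} reads $W''=(x+q)W$ with $q=u^{-4/3}\psi$. Let $L_j$ be a progressive path in $T_j$ from $0$ to a point $\alpha_j$. Let $U_j$ be the solution with $U_j=y_j$ and $U_j'=y_j'$ at $\zeta=\alpha_j$. If $\alpha_j$ is at infinity, $U_j$ is the limit of these solutions as the end point recedes along $L_j$. For $j\neq k$ put
\[
\Delta_{jk}=\Delta_{kj}=\Wr(U_j,U_k)/\Wr(y_j,y_k).
\]
Let $e_j=1/E$ on $L_j$, and $e_j=2E$ on the other two paths. We begin with a Volterra estimate of the usual kind.

\begin{lemma}\label{lem:volt}
Let $j\ne k$ and $\V(L_j)+\V(L_k)\le\tau|u|$. Then
\begin{equation}\label{volt}
|U_j-y_j|\le(e^{2\tau}-1)me_j\ \text{ on }L_j\cup L_k,\qquad
|\Delta_{jk}-1|\le\eta:=\tfrac12(e^{2\tau}-1).
\end{equation}
If $\alpha_j$ is at infinity, then $U_j$ exists and $U_j\sim y_j$ there.
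\end{lemma}

\begin{proof}
Suppose first that the end points are finite, and travel from $\alpha_j$ through $0$ to $\alpha_k$. On this path $e_j$ is nondecreasing, $|y_j|\le me_j$ and $|y_k|\le2m/e_j$. Write $U_j=c_1y_j+c_2y_k$ and $U_j'=c_1y_j'+c_2y_k'$. Then
\begin{equation}\label{inteq}
c_1=1-\int\frac{qU_jy_k\,dx}{\Wr(y_j,y_k)},\qquad c_2=\int\frac{qU_jy_j\,dx}{\Wr(y_j,y_k)},
\end{equation}
where integrals start at $\zeta=\alpha_j$. Let $\mu=\int|qx^{-1/2}dx|$, so that $\mu\le\tau$, and let $\varrho=|c_1-1|+2|c_2|/e_j^2$. We have $|U_j-y_j|\le me_j\varrho$. By \eqref{mm} and the monotonicity of $e_j$, each of the two terms of $\varrho$ is at most $\int(1+\varrho)\,d\mu$. Gronwall's inequality gives $1+\varrho\le e^{2\mu}$, and hence also $|c_1-1|\le\frac12(e^{2\mu}-1)$. Since $\Delta_{jk}$ is the value of $c_1$ at $\alpha_k$, we obtain \eqref{volt}.

The same estimates majorize the Neumann series of \eqref{inteq} by the series for $e^{2\mu}$. By dominated convergence we may therefore let the end points tend to infinity. Finally, at an infinite end of $L_j$ we have $\mu\to0$ and $m/E=\Oh(|y_j|)$, so that $U_j\sim y_j$.
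\end{proof}

For the rest of this section assume that, for some $\sigma>0$,
\begin{equation}\label{small}
\V(L_j)\le\sigma\quad(j=0,\pm1),\qquad |u|\ge u_0:=10\sigma.
\end{equation}
We take $\tau=2\sigma/|u|\le\frac15$, so that $\eta<\frac14$. For $\{j,k,l\}=\{0,1,-1\}$ define, with principal roots,
\[
\lambda_j=\Delta_{kl}^{1/2}\Delta_{jk}^{-1/2}\Delta_{jl}^{-1/2},\qquad W_j=\lambda_jU_j.
\]
Then $\lambda_j\lambda_k\Delta_{jk}=1$, that is,
\begin{equation}\label{wr}
\Wr(W_j,W_k)=\Wr(y_j,y_k).
\end{equation}
The sum $W_0+W_1+W_{-1}$ has zero Wronskian with each $W_j$, and so vanishes. Consequently \eqref{Wj} holds for all three indices with one pair $A$, $B$, which for any $j$ is given by
\begin{equation}\label{AB}
A=2\pi i(W_jy_{j+1}'-W_{j+1}y_j'),\qquad B=2\pi i(W_{j+1}y_j-W_jy_{j+1}).
\end{equation}

\begin{lemma}\label{lem:size}
If $\zeta$ lies on one of the three paths, then
\[
|A-1|\le2\sqrt3\,u_0/|u|,\qquad |B|\le3\kappa(x)\,u_0/|u|.
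\]
\end{lemma}

\begin{proof}
The binomial series gives $|\lambda_j-1|\le(1-\eta)^{-3/2}-1$. Hence, on all three paths,
\begin{equation}\label{Wy}
|W_j-y_j|\le\{(1-\eta)^{-3/2}e^{2\tau}-1\}me_j\le7\tau me_j.
\end{equation}
The last step holds because the expression in braces is convex in $\tau$, vanishes at $0$, and equals $1.278\cdots$ at $\frac15$. Now use \eqref{AB} with $j$ chosen so that $\zeta\in L_j$. This gives $|A-1|\le56\pi\tau m\tilde m$ and $|B|\le56\pi\tau m^2$. The result follows from \eqref{mm} and $14\tau<3u_0/|u|$.
\end{proof}

\begin{lemma}\label{lem:move}
Let $\alpha_j$ move along a path $P$ while the other end points and $\zeta$ stay fixed. Suppose that in every position the three paths can be chosen so that \eqref{small} holds and one of them contains $\zeta$. Then, with $k=j+1$ and $l=j-1$,
\begin{equation}\label{var}
\begin{aligned}
\partial A/\partial\alpha_j&=-2\pi^2u^{-2/3}\psi(\alpha_j)W_j^2(\alpha_j)\,(W_ky_l'+W_ly_k'),\\
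\partial B/\partial\alpha_j&=2\pi^2u^{-2/3}\psi(\alpha_j)W_j^2(\alpha_j)\,(W_ky_l+W_ly_k),
\end{aligned}
\end{equation}
where the last factors are evaluated at $\zeta$. If $H_j\ge H_j(\zeta)+d$ on $P$, the total changes in $A$ and $B$ are at most
\begin{equation}\label{change}
2\sqrt3\,\V(P)|u|^{-1}e^{-2d|u|}\quad\text{and}\quad3\kappa(x)\V(P)|u|^{-1}e^{-2d|u|}
\end{equation}
in modulus, respectively.
\end{lemma}

\begin{proof}
Let a dot denote differentiation with respect to $u^{2/3}\alpha_j$. Differentiating the initial conditions gives $\dot U_j=0$ and $\dot U_j'=-qU_j$ at $\alpha_j$. Therefore $\Wr(\dot U_j,W)=(qU_jW)(\alpha_j)$ for every solution $W$. Since $U_k$ and $U_l$ do not change, \eqref{wr} yields
\[
\frac{2\dot\lambda_k}{\lambda_k}=\frac{\Wr(\dot U_j,W_l)}{\Wr(U_j,W_l)}-\frac{\Wr(\dot U_j,W_k)}{\Wr(U_j,W_k)}
=-2\pi i\{qW_j(W_l+W_k)\}(\alpha_j)=2\pi i\,(qW_j^2)(\alpha_j).
\]
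The product $\lambda_k\lambda_l$ is constant. Differentiating \eqref{AB}, written in terms of $W_k$ and $W_l$, now gives \eqref{var}.

By \eqref{mm},
\[
|W_j(\alpha_j)|^2\le\frac{|\lambda_j|^2e^{-2|u|H_j(\alpha_j)}}{4\pi|u|^{1/3}|\alpha_j|^{1/2}}.
\]
By \eqref{volt}, the sum $|U_ky_l'|+|U_ly_k'|$ is at most $8e^{2\tau}m\tilde mE^2$ if $\zeta\in L_j$, and at most $4e^{2\tau}m\tilde m$ if $\zeta$ is on another path. In both cases it is at most $8e^{2\tau}m\tilde m\,e^{2|u|H_j(\zeta)}$. The same holds without the derivatives, with $m$ in place of $\tilde m$. Finally
\[
e^{2\tau}|\lambda_j^2\lambda_k|=e^{2\tau}|\lambda_j/\Delta_{jk}|\le e^{2\tau}(1+\eta)^{1/2}(1-\eta)^{-2}\le2.928\cdots<3,
\]
and likewise with $l$ in place of $k$. Inserting these bounds in \eqref{var}, using \eqref{mm} and integrating along $P$ proves \eqref{change}.
\end{proof}

\section{Error bounds in a convex domain}\label{sec3}

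We first define the quantities in the bounds. Choose successive points $v_1,\dots,v_N$ on $C$ and angles $\phi_0<\phi_1<\dots<\phi_N=\phi_0+3\pi$, and extend them by $v_{k+N}=v_k$ and $\phi_{k+N}=\phi_k+3\pi$. Let $C_k$ be the arc of $C$ from $v_k$ to $v_{k+1}$. The model case is a polygon, with $v_k$ its vertices and $\phi_k$ the directions of its outward normals. We call these data a \emph{subdivision} if no $\phi_k+\theta$ is a multiple of $\pi$, and each $P_j$ starts at the point $v_k$ for which $\phi_{k-1}<j\pi-\theta<\phi_k$.

Let $D^*$ be the set of interior points $\zeta$ of $D$ such that, for every $k$,
\begin{equation}\label{Dstar}
h_\phi(v_k)>h_\phi(\zeta)\quad(\phi_{k-1}\le\phi\le\phi_k),\qquad
d_k:=\min_{C_k}h_{\phi_k}-h_{\phi_k}(\zeta)>0.
\end{equation}
For such points $\delta_j:=\min_{P_j}H_j-H_j(\zeta)$ is also positive. Put $\chi_k=1$ if $\cos2(\phi_k+\theta)\le0$, and $\chi_k=|\csc2(\phi_k+\theta)|$ otherwise.

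Next let $\sigma>0$ satisfy $\V(L)+\V(P_j)\le\sigma$ for each $j$ and each path $L$ in $D$ that starts at $0$ and consists of at most two segments. Such a number exists: if $|\psi|\le\Psi$ and $|\zeta|\le R$ in $D$, then $|\zeta^{-1/2}d\zeta|=|\frac32\xi|^{-2/3}|d\xi|$ gives $\V(L)\le6\Psi R^{1/2}$. With $u_0=10\sigma$ define, for $p\ge2$,
\begin{equation}\label{Theta}
\Theta_p=\frac{\Gamma(p-1)}{\pi|u|^p}\sum_{k=1}^N\frac{\chi_k\V(C_k)}{(2d_k)^{p-1}}
+\frac1{|u|}\sum_{j=-1}^{1}\V(P_j)e^{-2\delta_j|u|}
+\frac{(u_0/|u|)^p}{1-(u_0/|u|)^2}.
\end{equation}

The following is the main result of the paper.

\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp} and let $|u|>u_0$. There are functions $A$ and $B$, analytic on $D$ and independent of $n$, such that the functions \eqref{Wj} solve \eqref{odeW} and satisfy \eqref{wr}. If $P_j$ runs to infinity, then $W_j$ is asymptotic there to a constant multiple of $y_j$. For every subdivision, every $\zeta\in D^*$ and every $n\ge1$,
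\begin{equation}\label{main}
|\tilde\varepsilon_n(u,\zeta)|\le2\sqrt3\,\Theta_{2n},\qquad
|\varepsilon_n(u,\zeta)|\le\min\{5\,\Theta_{2n+4/3},\ 3|x|^{-1/2}\Theta_{2n+1}\}.
\end{equation}
\end{theorem}

\begin{proof}
Let $A$ and $B$ be the functions of Section~\ref{sec2} when $L_j$ is the segment from $0$ to the start of $P_j$, followed by $P_j$. Only \eqref{main} remains to be proved. Fix $\zeta\in D^*$.

We first construct auxiliary functions $A^\circ(t)$ and $B^\circ(t)$ for every value $t$ of the large parameter with $|t|\ge u_0$. For each $j$ put $\phi=j\pi-\arg t$, and choose $\alpha_j=v_k$ when $\phi_{k-1}\le\phi\le\phi_k$. By \eqref{Dstar}, $\alpha_j\in T(\phi)$. If $\zeta\in T(\phi)$, let $L_j$ consist of the segments from $0$ to $\zeta$ and from $\zeta$ to $\alpha_j$. Otherwise let it be the segment from $0$ to $\alpha_j$. These paths lie in $D$ by convexity, they are progressive by \eqref{Dstar}, and at least one contains $\zeta$. Let $A^\circ$, $B^\circ$ be the resulting coefficient functions. Solutions are single-valued in $D$, so these functions depend on the paths only through the end points. They are analytic in $t$ in each closed sector in which the end points are constant.

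Increasing $\arg t$ by $\pi$ replaces $x$ by $\omega x$ and $\alpha_j$ by $\alpha_{j-1}$. Since $y_j(\omega x)=\omega^{-1}y_{j-1}(x)$, it also replaces $W_j$ by $\omega^{-1}W_{j-1}$. Now $W_j=A^\circ y_j+t^{-2/3}B^\circ\,dy_j/d\zeta$. Hence both
\[
F=A^\circ-1\qquad\text{and}\qquad F=t^{-2/3}B^\circ
\]
are functions of $X=t^2$. They are analytic for $|X|\ge u_0^2$, apart from one jump for each $k=1,\dots,N$, on the ray $\arg X=-2\phi_k$.

At that jump one end point changes from $v_k$ to $v_{k+1}$. We move it along $C_k$. Since $d_k>0$, paths of the above kind exist in every position. If several rays coincide we move the end points in succession. Lemmas~\ref{lem:size} and \ref{lem:move} show that
\begin{equation}\label{jumps}
|F|\le c\,u_0|t|^{-1-\gamma},\qquad |k\text{th jump of }F|\le c\,\V(C_k)|t|^{-1-\gamma}e^{-2d_k|t|}.
\end{equation}
For the first function $(c,\gamma)=(2\sqrt3,0)$. For the second we may take either $(5,\frac23)$ or $(3|\zeta|^{-1/2},1)$.

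Apply Cauchy's formula in each sector of $|X|\ge u_0^2$ and add the results. The arcs at infinity contribute nothing by \eqref{jumps}, and so at $t=u$
\[
F=\frac1{2\pi i}\int_\Sigma\frac{J(X)\,dX}{u^2-X}.
\]
Here $\Sigma$ consists of the circle $|X|=u_0^2$, on which $J=F$, and the rays, on which $J$ is the jump with the appropriate sign. For an integer $\ell\ge1$ insert
\[
\frac1{u^2-X}=\sum_{s=1}^{\ell-1}\frac{X^{s-1}}{u^{2s}}+\frac{X^{\ell-1}}{u^{2\ell}(1-X/u^2)}.
\]
On the $k$th ray $|1-X/u^2|^{-1}\le\chi_k$. With $p=2\ell-\gamma$, and coefficients $F_s(\zeta)$ independent of $|u|$ and $\ell$, we therefore have
\begin{equation}\label{CH}
\left|F-\sum_{s=1}^{\ell-1}\frac{F_s(\zeta)}{u^{2s}}\right|\le\frac c{|u|^{p+\gamma}}
\left\{\frac1\pi\sum_{k=1}^N\chi_k\V(C_k)\int_0^\infty r^{p-2}e^{-2d_kr}dr+\frac{u_0^p}{1-(u_0/|u|)^2}\right\}.
\end{equation}
Take $\ell=n$ for the first function and $\ell=n+1$ for the second. This accounts for the first and third terms of \eqref{Theta} in each of the bounds \eqref{main}. To pass from $A^\circ(u)$, $B^\circ(u)$ to $A$, $B$ we move the three end points in turn along the paths $P_j$. By Lemma~\ref{lem:move} this adds the second term of \eqref{Theta}.

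It remains to identify the coefficients. The set $D^*$ is open and star-shaped about $0$. As $|u|\to\infty$ with $\theta$ fixed, the expansions just obtained for the analytic functions $A$ and $B$ hold uniformly on compact subsets of $D^*$. Their coefficients are therefore analytic, and the expansions may be differentiated with respect to $\zeta$. Substituting \eqref{Wj} into \eqref{odeW} gives \eqref{rec}, and substituting it into \eqref{wr} gives \eqref{norm}. Hence the coefficients are $A_s$ and $B_s$.
\end{proof}

\begin{remark}\label{rem:two}
When the $P_j$ lead to the singularities $z^{(j)}$, the coefficient functions of \cite{DGS} are $(\zeta/f)^{1/4}A$ and $(\zeta/f)^{1/4}B$, apart from a common factor independent of $z$. The device of computing further terms, used in that paper, now gives two-sided bounds. For any approximation $A^{\mathrm{app}}$, including the exponential-type sums and Cauchy integrals of \cite{DGS},
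\[
\left|\,|A-A^{\mathrm{app}}|-\Big|\sum_{s=0}^{n-1}A_su^{-2s}-A^{\mathrm{app}}\Big|\,\right|\le2\sqrt3\,\Theta_{2n},
\]
and similarly for $B$. The choice $n=m+r+1$ recovers the order $u^{-2m-2r-2}$ of \cite{DGS}. Taking $n$ proportional to $|u|$, as in Theorem~\ref{thm:disk} below, makes the right side exponentially small.
\end{remark}

\begin{remark}
Let $D$ be a convex polygon, subdivided by its vertices and outward normals. For $\phi_{k-1}\le\phi\le\phi_k$ the maximum of $h_\phi$ on $D$ is attained at $v_k$, and $h_{\phi_k}$ is constant on $C_k$. Hence $D^*$ is the whole interior of $D$, and $d_k$ and $\delta_j$ are at least the distance from $\{0,\zeta\}$ to $C$ in the metric $|d\xi|$. The diameter of $D$ does not occur in \eqref{Theta}, so one bound serves both near to and far from the turning point.
\end{remark}

\begin{remark}
There are two restrictions in comparison with \cite{DGS}. We need $|u|>u_0$, and $\psi$ must be analytic on the segment from $0$ to $\zeta$. Points that can be reached only by going around a singularity are not covered.
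\end{remark}

\section{Error bounds close to the turning point}\label{sec4}

Let $D$ be the disk $|\zeta|\le R$, and let $P_j$ start at the point where the bisector of $T_j$ meets $C$. Put
\[
\rho=\tfrac23R^{3/2},\qquad d=\rho-|\xi|,
\]
and let $V$ be any positive number with $\V(C)+\sum_j\V(P_j)\le V$.

\begin{theorem}\label{thm:disk}
Assume Hypothesis~\ref{hyp} for this disk. For $|\zeta|<R$, $|u|>u_0$ and $n\ge1$, the bounds \eqref{main} hold with $\Theta_p$ replaced by
\begin{equation}\label{Thetadisk}
\frac45\left(\frac{p\rho}d\right)^{1/2}\frac{V\,\Gamma(p-1)}{(2d)^{p-1}|u|^p}+\frac{(u_0/|u|)^p}{1-(u_0/|u|)^2}.
\end{equation}
In particular, if $\zeta$ is fixed and $n=\lceil d|u|\rceil$, then for all sufficiently large $|u|$
\begin{equation}\label{opt}
\max\left\{|\tilde\varepsilon_n(u,\zeta)|,\ \frac{|\varepsilon_n(u,\zeta)|}{\kappa(x)}\right\}\le7V\left(\frac\rho d\right)^{1/2}\frac{e^{-2d|u|}}{|u|}.
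\end{equation}
\end{theorem}

\begin{proof}
Since $A$ and $B$ do not depend on the subdivision, we may adapt it to $p$. Let $\ell=\lceil\pi\{p\rho/(8d)\}^{1/2}\rceil\ge2$, $\epsilon=\pi/(2\ell)$, $N=3\ell$, and
\[
v_k=R\exp\{\tfrac23i(2k\epsilon-\theta)\},\qquad\phi_k=(2k+1)\epsilon-\theta.
\]
The quantities $h_\phi(v_k)$ and $\min_{C_k}h_{\phi_k}$ in \eqref{Dstar} are at least $\rho\cos\epsilon\ge\rho-d/p$, whereas $h_\phi(\zeta)\le\rho-d$. Hence $\zeta\in D^*$ and $d_k\ge d(1-1/p)$, so that $(d/d_k)^{p-1}<e$. Also
\[
\chi_k\le\csc(\pi/\ell)\le\tfrac12\ell\le\tfrac12\left(\frac\pi{\sqrt8}+\frac1{\sqrt2}\right)\left(\frac{p\rho}d\right)^{1/2}\le0.91\left(\frac{p\rho}d\right)^{1/2}.
\]
As $0.91e/\pi<\frac45$, the first term of \eqref{Theta} is at most the first term of \eqref{Thetadisk} with $\V(C)$ in place of $V$.

For the second term we use $\delta_j\ge d$ and the inequality
\[
e^{-y}\le\{a/(ey)\}^a\le\{a/(2\pi)\}^{1/2}\Gamma(a)y^{-a}\qquad(a,y>0),
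\]
with $a=p-1$ and $y=2d|u|$. This gives the same bound with $\sum_j\V(P_j)$ in place of $V$, and proves the first assertion.

If $n=\lceil d|u|\rceil$, then $p-y$ is bounded for the three values of $p$ in \eqref{main}. By Stirling's formula $p^{1/2}\Gamma(p-1)y^{1-p}\sim(2\pi)^{1/2}e^{-y}$, while the last term of \eqref{Thetadisk} decays faster than any exponential. Since $3<2\sqrt3$ and $2\sqrt3\cdot\frac45(2\pi)^{1/2}<7$, we obtain \eqref{opt}.
\end{proof}

\subsection{Sharpness of the bound (\ref{opt})}

Fix $R,V>0$ and $\zeta\in[0,R)$. Let $u>0$, and let $P_j$ be the ray $\omega^j[R,\infty)$. Let $\mathcal C$ be the class of entire functions $\psi$ for which $\V(C)+\sum_j\V(P_j)\le V$ and $\sigma=V$ is a permissible choice. The smallest error that truncation can guarantee on this class is
\[
\mathcal R(u)=\inf_{n\ge1}\ \sup_{\psi\in\mathcal C}|\tilde\varepsilon_n(u,\zeta)|.
\]

\begin{theorem}\label{thm:sharp}
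As $u\to+\infty$,
\[
\frac V{12}\le\liminf ue^{2du}\mathcal R(u)\le\limsup ue^{2du}\mathcal R(u)\le7V\left(\frac\rho d\right)^{1/2}.
\]
\end{theorem}

\begin{proof}
The upper bound is \eqref{opt}, which holds uniformly on $\mathcal C$. For the lower bound take $0<V'<V$, and for positive integers $K$ define the entire functions
\[
\psi_K(t)=V'R^{3/2}Kt^{-2}Ze^{-Z},\qquad Z=(t/R_K)^{3K},\qquad R_K=R(1+K^{-1/2}).
\]
As $K\to\infty$, $\psi_K\to0$ uniformly on $D$. On $P_0$ we have
\[
\psi_K(t)t^{-1/2}dt=\tfrac13V'(R/t)^{3/2}e^{-Z}dZ,\qquad t=R_KZ^{1/(3K)},
\]
and this measure tends to a point mass $\frac13V'$ at $t=R$. Also $\psi_K(\omega t)=\omega^{-2}\psi_K(t)$. Hence $\psi_K\in\mathcal C$ for large $K$.

By \eqref{rec} and \eqref{norm}, $A_s(\zeta)\to0$ as $K\to\infty$ for each $s\ge1$. By Lemma~\ref{lem:size}, the function $A^\circ$ with end points $\omega^jR$ tends to $1$. Thus for fixed $u$ and $n$ the difference between $\tilde\varepsilon_n$ and $A-A^\circ$ tends to zero.

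Now integrate \eqref{var} along the three rays in turn. By \eqref{Wy} and the estimates in the proof of Lemma~\ref{lem:move}, replacing each $W_j$ by $y_j$ introduces an error $\Oh(u^{-2}e^{-2du})$, uniformly for large $K$. Put $\Pi=y_1y_{-1}=\frac14(\Ai^2+\Bi^2)$. Then $(y_{j+1}y_{j-1})'(x)=\Pi'(\omega^{-j}x)$, and the symmetry of $\psi_K$ makes the three integrals equal. Therefore
\[
A-A^\circ=-\frac{2\pi^2}{u^{2/3}}\sum_{j=-1}^1\Pi'(\omega^{-j}x)\int_R^\infty\psi_K(t)\Ai^2(u^{2/3}t)\,dt+\Oh(u^{-2}e^{-2du}).
\]
As $K\to\infty$ the integral tends to $\frac13V'R^{1/2}\Ai^2(u^{2/3}R)$, which for large $u$ is asymptotic to $V'u^{-1/3}e^{-2\rho u}/(12\pi)$. The sum equals $\sqrt3/(2\pi)$ if $\zeta=0$, and is asymptotic to $e^{2u\xi}/(2\pi)$ if $\zeta>0$. None of these quantities depends on $n$. Hence $\liminf ue^{2du}\mathcal R(u)\ge V'/12$, and we let $V'\to V$.
\end{proof}

\section{Bessel functions of large order}\label{sec5}

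Here $u=\nu$, $f=(1-z^2)/z^2$ and $g=-1/(4z^2)$, with
\[
\xi=\ln\frac{1+(1-z^2)^{1/2}}z-(1-z^2)^{1/2}.
\]
We take $z>0$. The intervals $0<z\le1$ and $z\ge1$ correspond to $\zeta\ge0$ and $\zeta\le0$. Let $\varphi=\{4\zeta/(1-z^2)\}^{1/4}$, and for $\operatorname{Re}\nu\ge0$, $\nu\ne0$, define $A$ and $B$ by
\begin{equation}\label{JY}
J_\nu(\nu z)=\frac{\varphi}{\nu^{1/3}}\{\Ai(x)A+\Ai'(x)B\},\qquad
Y_\nu(\nu z)=-\frac{\varphi}{\nu^{1/3}}\{\Bi(x)A+\Bi'(x)B\}.
\end{equation}
Since $y_{\pm1}=-\frac12(\Ai\pm i\Bi)$, this is \eqref{Wj} with the recessive solutions
\[
W_0=\frac{\nu^{1/3}}{\varphi}J_\nu(\nu z),\qquad W_1=-\frac{\nu^{1/3}}{2\varphi}H^{(2)}_\nu(\nu z),\qquad W_{-1}=-\frac{\nu^{1/3}}{2\varphi}H^{(1)}_\nu(\nu z).
\]
The Wronskian of $J_\nu$ and $Y_\nu$ shows that \eqref{wr} holds exactly, so no constant of proportionality has to be estimated. For $\nu\to+\infty$, \eqref{exp} gives the standard uniform expansions \cite[Chap.~11, \S10]{Olver}, \cite[\S10.20]{DLMF}.

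Define
\[
\mathcal K(t)=\frac{t^{1/3}e^{\pi t/2}K_{it}(tz)}{\pi\varphi},\qquad G_p=\frac{\Gamma(p)}{(2\pi\nu)^p}.
\]
Resurgence of these expansions, and the behavior of their late coefficients, were studied by Howls and Olde Daalhuis \cite{HOD}. The representation \eqref{stj} below is a relation of that type, and at $z=1$ it agrees with one of Nemes \cite[Thm.~1.2]{Nemes14}. We prove it for completeness; our purpose is the two error bounds that follow from it.

\begin{theorem}\label{thm:bessel}
For $\nu>0$, $z>0$ and $n\ge1$,
\begin{equation}\label{stj}
\begin{aligned}
\tilde\varepsilon_n&=\frac{2(-1)^{n-1}}{\nu^{2n}}\int_0^\infty\frac{t^{2n-1}e^{-2\pi t}\mathcal K(t)\Ai'(-t^{2/3}\zeta)}{1+t^2/\nu^2}\,dt,\\
\varepsilon_n&=\frac{2(-1)^n}{\nu^{2n+4/3}}\int_0^\infty\frac{t^{2n+1/3}e^{-2\pi t}\mathcal K(t)\Ai(-t^{2/3}\zeta)}{1+t^2/\nu^2}\,dt.
\end{aligned}
\end{equation}
If $z\ge1$, then
\begin{equation}\label{env}
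0<\frac{\nu^{2n}\tilde\varepsilon_n}{A_n(\zeta)}<1,\qquad0<\frac{\nu^{2n+4/3}\varepsilon_n}{B_n(\zeta)}<1.
\end{equation}
If $0<z\le1$, then
\begin{equation}\label{bess}
|\tilde\varepsilon_n|\le\tfrac52G_{2n},\qquad|\varepsilon_n|\le\min\{\tfrac52G_{2n+4/3},\ x^{-1/2}G_{2n+1}\}.
\end{equation}
\end{theorem}

\begin{proof}
Fix $z$, and regard $A-1$ and $\nu^{-2/3}B$ as functions of $\nu^2$ in the plane cut along the negative axis. As $\nu\to0$ we have $J_\nu(\nu z)=\Oh(1)$ and $Y_\nu(\nu z)=\Oh(\nu^{-1})$, so both functions are $\Oh(\nu^{-4/3})$.

For $0\le\arg\nu\le\frac12\pi$, the positive and negative real $\zeta$-axes are progressive paths in $T_0$ and $T_{-1}$, and $\psi=\Oh(\zeta^{-2})$ on them. Lemma~\ref{lem:volt} applies to this pair. The limiting forms of the Bessel functions as $z\to0$ and $z\to\infty$ give
\[
W_0=\frac{(2\pi\nu)^{1/2}\nu^\nu e^{-\nu}}{\Gamma(\nu+1)}U_0,\qquad W_{-1}=U_{-1}.
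\]
By Stirling's formula, \eqref{volt} and \eqref{AB}, both $A-1$ and $B$ are $\Oh(\nu^{-1})$ as $\nu\to\infty$ in this quadrant. By conjugation the same is true for $|\arg\nu|\le\frac12\pi$.

To find the jumps, let $\nu=te^{\pi i/2}$, and mark values at $\nu^*=te^{-\pi i/2}$ with an asterisk. From $y_j(x^*)=\omega y_{j+1}(x)$ we have
\[
A^*y_{j+1}(x)+\omega B^*y_{j+1}'(x)=\omega^{-1}W_j^*.
\]
The continuation formulas \cite[\S\S10.4, 10.11]{DLMF}
\[
H^{(2)}_{-\nu}(ye^{-\pi i})=-H^{(1)}_\nu(y),\qquad
2J_{-\nu}(ye^{-\pi i})=H^{(2)}_\nu(y)+e^{2\pi i\nu}H^{(1)}_\nu(y)
\]
give $\omega^{-1}W_1^*=W_{-1}$ and $\omega^{-1}W_0^*=W_1+e^{-2\pi t}W_{-1}$. Solving as in \eqref{AB},
\[
A^*-A=2\pi ie^{-2\pi t}W_{-1}y_{-1}',\qquad\omega B^*-B=-2\pi ie^{-2\pi t}W_{-1}y_{-1}.
\]
Put $r=t^{2/3}\zeta$. Then $y_{-1}=\omega\Ai(-r)$, $y_{-1}'=\omega^2\Ai'(-r)$, and $W_{-1}=\omega\mathcal K(t)$ by \cite[Eq.~10.27.8]{DLMF}. In particular $\mathcal K$ is bounded for large $t$, by \eqref{volt}. Cauchy's formula in the cut plane now gives
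\[
A=1+2\int_0^\infty\frac{te^{-2\pi t}\mathcal K(t)\Ai'(-r)}{t^2+\nu^2}\,dt,\qquad
B=2\nu^{2/3}\int_0^\infty\frac{t^{1/3}e^{-2\pi t}\mathcal K(t)\Ai(-r)}{t^2+\nu^2}\,dt.
\]
Expanding the denominators, and using the uniqueness of asymptotic expansions, proves \eqref{stj}. It also shows that $A_n/\nu^{2n}$ and $B_n/\nu^{2n+4/3}$ equal the right sides of \eqref{stj} with $1+t^2/\nu^2$ replaced by $1$.

Let $z\ge1$. As a function of $\ln z$, $K_{it}(tz)$ satisfies $K''=t^2(z^2-1)K$, and it is positive and decreasing for large $z$. It therefore remains positive down to $z=1$. Also $\Ai(-r)>0>\Ai'(-r)$. Each integrand thus has a fixed sign, and \eqref{env} follows.

Now let $0<z\le1$. The series for a product of Bessel functions \cite[Eq.~10.31.3]{DLMF} gives
\[
|I_{it}(tz)|^2=\frac{\sinh\pi t}{\pi t}S,\qquad
S=\sum_{k=0}^\infty\binom{2k}k\Big(\frac z2\Big)^{2k}\prod_{j=1}^k\Big(1+\frac{j^2}{t^2}\Big)^{-1}.
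\]
Clearly $S\le(1-z^2)^{-1/2}$. For $k\ge1$ we have $\binom{2k}k4^{-k}\le(\pi k)^{-1/2}$ and $\prod_{j\le k}(1+j^2/t^2)\ge1+k^3/(3t^2)$, so that also
\[
S\le1+\int_0^\infty\frac{(\pi k)^{-1/2}dk}{1+k^3/(3t^2)}=1+\tfrac23\pi^{1/2}3^{1/6}t^{1/3}\le1+1.42\,t^{1/3}.
\]
Since $|K_{it}|\le\pi|I_{it}|/\sinh\pi t$, we have $\mathcal K^2\le2\beta S/(\pi\varphi^2t^{1/3})$, where
\[
\beta=(1-e^{-2\pi t})^{-1}\le1+(2\pi t)^{-1}.
\]
Moreover $\xi\ge\frac13(1-z^2)^{3/2}$, which gives $\varphi\ge2^{1/3}$. Hence
\[
\mathcal K^2\le\beta\min\{\pi^{-1}r^{-1/2},\ 0.57+0.402\,t^{-1/3}\}.
\]
Together with \eqref{aineg} this yields
\begin{equation}\label{prod}
\mathcal K^2\max\{\Ai^2(-r),\Ai'^2(-r)\}\le\beta(0.29+0.21\,t^{-1/3}),\qquad \mathcal K^2\Ai^2(-r)\le\frac\beta{\pi^2r}.
\end{equation}

For $p\ge2$ consider the probability density proportional to $t^{p-1}e^{-2\pi t}$. The mean of $(2\pi t)^{-a}$, for $0\le a<2$, is $\Gamma(p-a)/\Gamma(p)\le\Gamma(2-a)$. So the mean of $\beta$ is at most $2$, and that of $\beta t^{-1/3}$ is at most $(2\pi)^{1/3}\{\Gamma(\frac53)+\Gamma(\frac23)\}<4.17$. The first bound in \eqref{prod} therefore has mean less than $(\frac54)^2$. Dropping the denominators in \eqref{stj} and applying the Cauchy--Schwarz inequality gives the two bounds in \eqref{bess} with constant $\frac52$. The second bound in \eqref{prod} gives the remaining one, with constant $2\sqrt2/\pi<1$.
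\end{proof}

\begin{remark}
At $z=1$ we have $\mathcal K(t)\to\Ai(0)$ as $t\to\infty$, by \eqref{volt}. For $n=\lceil\pi\nu\rceil$, Laplace's method applied to \eqref{stj} then gives $|\tilde\varepsilon_n|\sim G_{2n}/(2\sqrt3\pi)$ as $\nu\to\infty$. The first bound in \eqref{bess} thus has the exact order $\nu^{-1/2}e^{-2\pi\nu}$ there.
\end{remark}

\begin{remark}
For $\nu=10$ and $z=0.2$, the bound in \cite[Table~3]{DGS} uses terms up to order $\nu^{-11}$ and exceeds the true error by about $2\times10^{-7}$. The corresponding uncertainty here, in the sense of Remark~\ref{rem:two} and up to a normalizing factor of order one, is $\frac52G_{12}<3\times10^{-14}$. With $n=31$ it is $\frac52G_{62}<5\times10^{-28}$. Both values hold for all $0<z\le1$, including the turning point.
\end{remark}

\appendix
\section{Proof of Lemma~\ref{lem:airy}}\label{secA}

For $r\ge0$ let $M^2=\Ai^2(-r)+\Bi^2(-r)$ and $\tilde M^2=\Ai'^2(-r)+\Bi'^2(-r)$. By \cite[Eq.~9.11.4]{DLMF},
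\[
Q(r):=M^2=\pi^{-3/2}\int_0^\infty t^{-1/2}e^{-rt-t^3/12}\,dt.
\]
Discarding one or the other term of the exponent gives
\[
Q\le\min\left\{4\Ai^2(0),\frac1{\pi r^{1/2}}\right\},\qquad
|Q'|\le\min\left\{\frac2{\sqrt3\pi},\frac1{2\pi r^{3/2}}\right\}.
\]
The Wronskian of $\Ai$ and $\Bi$ gives
\[
M^2\tilde M^2=\tfrac14Q'^2+\pi^{-2}\le4/(3\pi^2).
\]
Airy's equation gives $d\tilde M^2/dr=-rQ'$, whence $\tilde M^2\le4\Ai'^2(0)+r^{1/2}/\pi$. Since $4\Ai^2(0)=0.5041\cdots$ and $4\Ai'^2(0)=0.2679\cdots$, we have \eqref{aineg}.

On the boundary rays of $T(j\pi)$, with $r=|x|$, we have $E=1$, $|y_j|=\frac12M$ and $|y_{j\pm1}|\le M$. The same holds for the derivatives with $\tilde M$. Thus $m=\frac12M$ and $\tilde m=\frac12\tilde M$ on these rays, whichever adjacent sector is used, and \eqref{mm} holds there.

By symmetry it remains to consider the interior of $T(0)$. There $m$ is the largest modulus of the three functions
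\[
y_0\exp(\tfrac23x^{3/2}),\qquad\tfrac12y_{\pm1}\exp(-\tfrac23x^{3/2}),
\]
and $\tilde m$ is the largest modulus of the three functions formed in the same way from the $y_j'$. All six are analytic in the open sector, continuous on its closure, and of at most algebraic growth. Let $F$ be any of the first three and $\tilde F$ any of the others. The Phragm\'en--Lindel\"of principle, applied to $F^2$, $x^{1/2}F^2$ and $F\tilde F$, extends \eqref{mm} from the boundary to the whole sector. \qed

\end{document}
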